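\documentstyle[prd,aps,preprint]{revtex}
\begin{document}

\title{The Vortex Density in the Symmetry Broken Phase\\ of a Bose Superfluid Without Mean Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The interpretation of quenches from just below the $\lambda$ transition depends on how many vortices are already present in equilibrium. Gill and Kibble estimated this number by counting the zeros of the order parameter, smoothed over a length $\zeta$, in mean field theory. We treat the same problem without approximation for a strongly interacting quantum model of $^4$He, the hard-core lattice Bose gas. At any temperature $T$ at which there is a condensate, we prove an explicit upper bound on the density, and we show that for large $\zeta$ the Boltzmann exponent is of order $\zeta^2/(1+T\zeta)$, uniformly as $T\to0$. The mean field exponent, which grows as $\zeta^3$, is therefore of the wrong order. We also prove that the size distribution of the smoothed loops falls off exponentially, up to a logarithm.
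\end{abstract}

\section{Introduction And Overview}

Any complex order parameter can support vortices, and counting them is one of the few practical ways of testing theories of rapid phase transitions, whether in liquid helium or in the early universe \cite{kz}. A count made after a quench can be interpreted only if one knows how many vortices the equilibrium fluctuations would have supplied anyway. In $^4$He these fluctuations are strong and the usual approximations are uncontrolled.

Gill and Kibble \cite{gk} addressed the question by smoothing the Bose field over a length $\zeta$ and counting its zeros in mean field theory. They found a density
\begin{equation}
n_{\rm MF}=\frac{\eta^2}{2\pi\xi^2(D_0D_1)^{1/2}}\exp\Bigl(-\frac{\eta^2}{D_1}\Bigr),
\label{mf}
\end{equation}
where $\eta$ is the expectation value of the field, $\xi$ is the coherence length, and $D_0$ and $D_1$ are the variances of the smoothed Goldstone and amplitude modes. They identified two weaknesses. Mean field theory fails in the Ginzburg regime, where the experiments were done, and a local field theory is doubtful when $\xi$ is comparable with the atomic spacing. Their method also gives no information about the sizes of the loops.

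Here we work with the hard-core lattice gas, introduced as a model of $^4$He by Matsubara and Matsuda \cite{mm}, and make neither approximation. Let $\psi^2$ be the exact condensate density. Our main result is that, once $\zeta$ exceeds a fixed multiple of $\max(T/\psi^2,1/\psi)$, the density $n$ of vortices resolved on the scale $\zeta$ satisfies
\begin{equation}
c\,\psi^2\frac{\zeta^2}{1+T\zeta}\ \le\ \ln\frac1{\zeta^2n}\ \le\ C'\frac{\zeta^2}{1+T\zeta}.
\label{main}
\end{equation}
The constant $c$ is absolute, and so is $C'$ in the thermal regime $T\zeta\ge1$. In the quantum regime $T\zeta<1$, $C'$ depends only on the repulsion between neighbours, which must then be non-zero, and on a lower bound for $\psi$. The left-hand inequality has a fully explicit form, Result~1 below, which holds for every $\zeta\ge4$ however close the transition may be. We also bound the probability of large loops.

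\section{Earlier Estimates Of The Vortex Population}

The first Lancaster experiment \cite{hendry} saw vorticity even after expansions which began in the superfluid phase. It was concluded in \cite{gk} that the thermal population was too small to account for this, unless it was amplified by flow from the filling capillary. When the cell was rebuilt to suppress such flows, no vortices were detected even in quenches through the transition \cite{dodd}.

Later analytical work has mostly retained the Gaussian counting formula of Halperin \cite{halperin,rivers}. Beyond it there are simulations of classical fields \cite{num} and, in two dimensions, a semi-classical activation law obtained from the least energy of a field with a node \cite{gcc}. It is also known, from saddle point and large $N$ arguments, that spin waves can remove the mean order parameter from a region of size $\zeta$ at a cost proportional to $\zeta$ \cite{barrier}. This is the physical mechanism behind the thermal half of (\ref{main}). Costs of this order are proved for the classical free field \cite{bd}. We know of no previous proof of either inequality in (\ref{main}) for an interacting quantum system.

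The rigorous tool available is Gaussian domination \cite{fss,dls}. For classical spins it bounds the whole distribution of the smoothed field. For quantum systems it bounds only the response to a static source. This is normally converted into a bound on the equal-time {\it variance} by the Falk--Bruch inequality \cite{fb,dls,bu}, which is not enough for exponentially rare events. Nor are the general concentration inequalities for quantum Gibbs states \cite{conc}, which rely on high temperature or rapid decay of correlations. Our first task will be to extend the variance bound to the full generating function.

\section{Counting Vortices Below $T_\lambda$}

Consider hard-core bosons at half filling on a periodic cubic lattice of even side $N$. In terms of spin one-half operators, the annihilation operator is $a_x=S^1_x+iS^2_x$ and
\begin{equation}
H=-\sum_{\langle xy\rangle}\bigl(S^1_xS^1_y+S^2_xS^2_y-VS^3_xS^3_y\bigr)-h\sum_xS^1_x .
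\end{equation}
Here $0\le V\le1$ is the repulsion between neighbours and $0<h\le1/4$ selects a phase. The lattice spacing, the boson mass, $\hbar$ and $k_B$ are all unity. We write $\beta=1/T$, $Z={\rm Tr}\,e^{-\beta H}$ and $\rho=e^{-\beta H}/Z$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

Let $\omega$ be any limit of these Gibbs states as $N\to\infty$ and then $h\to0$. It is the limit of a single sequence of finite-volume states, along which $h\to0$. The order parameter $\psi=\omega(a_0)\le1/2$ is the right derivative of the pressure at $h=0$. We consider any $T>0$ at which $\psi>0$. For all $0\le V\le1$, $\psi$ is known to be bounded away from zero at low temperatures (see \cite{dls,kls}, Theorem 3.2 of \cite{bu} with the discussion following it, and \cite{kt}).

Let $L$ be minus the lattice Laplacian, with symbol $\epsilon(k)=2\sum_i(1-\cos k_i)$. We smooth with the lattice version of the Gaussian used in \cite{gk}, namely the probability distribution $f=f_\zeta$ with Fourier transform
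\[
\hat f(k)=e^{-\zeta^2\epsilon(k)/2},\qquad \zeta\ge4 .
\]
It is a product of three unimodal factors. Since $1-\cos k\ge2k^2/\pi^2$, its maximum obeys $f(0)\le(\pi/8)^{3/2}\zeta^{-3}<1/(4\zeta^3)$. Its lattice gradient obeys $\|\nabla f\|_1\le C/\zeta$ and $\|\nabla f\|_\infty\le C/\zeta^4$.

The state $\omega$ has no macroscopic fluctuations. Indeed, by the variational principle and the $U(1)$ symmetry, every translation invariant equilibrium state $\omega'$ at $h=0$ has $|\omega'(a_0)|\le\psi$. The ergodic components of $\omega$ are such states \cite{br}, and their values of $\omega'(a_0)$ average to $\psi$, so almost all of these values equal $\psi$. The mean ergodic theorem then gives
\begin{equation}
f_R*S^1\to\psi,\qquad f_R*S^2\to0\qquad\mbox{in mean square as }R\to\infty .
\label{erg}
\end{equation}

Since $S^1$ and $S^2$ do not commute, we must say how the phase is observed. At each site we make the canonical phase measurement \cite{holevo}, whose outcome $\vartheta_x$ is described by the positive operator density
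\[
\Pi_x(\vartheta)=\frac1{2\pi}\bigl(1+2S^1_x\cos\vartheta+2S^2_x\sin\vartheta\bigr).
\]
The joint density of the outcomes on any finite set is $\omega(\prod_x\Pi_x(\vartheta_x))$. We write $P$ and $\langle\cdot\rangle$ for the resulting probability and average. Because $\int e^{i\vartheta}\Pi_x\,d\vartheta=a_x$, the classical field $\phi_x=e^{i\vartheta_x}$ has the same correlation functions at distinct sites as the Bose field. The smoothed order parameter is $\Phi=f*\phi$.

To count vortices we sample $\Phi$ on a lattice of integer spacing $\ell$, with $1\le\ell\le\zeta$, and apply the geodesic rule. Along each edge the change of $\arg\Phi$ is taken in $(-\pi,\pi)$. A plaquette is {\it pierced} if the four changes have a non-zero sum, or if one of them is undefined. The vortex density is
\[
n=\ell^{-2}\,P(\mbox{a given plaquette is pierced}).
\]
The choice $\ell=1$ counts the zeros of $\Phi$ as finely as the lattice allows. The choice $\ell=\zeta$, meant in (\ref{main}), does not resolve zeros closer together than the smoothing length.

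\section{Calculation Of The Fluctuations}

Write $g\cdot S^\alpha=\sum_xg_xS^\alpha_x$, and put $M_1=M_2=L$ and $M_3=V(12-L)$. Gaussian domination states that, for real $b$ in the range of $M_\alpha$,
\begin{equation}
{\rm Tr}\,e^{-\beta(H-b\cdot S^\alpha)}\le Z\exp\Bigl[\frac\beta2\,(b,M_\alpha^{-1}b)\Bigr].
\label{gd}
\end{equation}
This follows from the reflection inequality of Dyson, Lieb and Simon (Section 4 of \cite{dls}; see also Section 5 of \cite{bu}). It applies when each bond term is, up to a constant, a positive combination of squares $(B_x-B_y)^2$ of real matrices and the one-site term is real and uniform. The conclusion is that shifting a Hermitian $B_x$ by real numbers $v_x$ cannot increase the partition function. For $\alpha=1,2$ we use a basis in which $B=S^1,S^2,iS^3$ are real. For $\alpha=3$ we first rotate one sublattice by $\pi$ about the first axis, and use $B=S^1,iS^2,S^3$. The term in $h$ is real and uniform in both cases. Expanding the shifted squares gives (\ref{gd}).

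\subsection{From Static Sources To Equal Times}

We wish to bound ${\rm Tr}\,\rho\,e^{g\cdot S^\alpha}$, in which the source acts at a single instant of imaginary time. The idea is to spread the source over the whole interval $[0,\beta]$ by a similarity transformation.

For real $w$, put $W=w\cdot S^\alpha$, and let $K_\alpha(w)$ be a continuous function such that
\begin{equation}
{\textstyle\frac12}\bigl(e^WHe^{-W}+e^{-W}He^W\bigr)\ge H-K_\alpha(w).
\label{K}
\end{equation}
Let $w(\tau)$ be a smooth path in the range of $M_\alpha$, with $w(0)-w(\beta)=g$. Set $\delta=\beta/J$ and $W_j=W(j\delta)$. The $W_j$ commute with one another, so
\[
{\rm Tr}\,e^{g\cdot S^\alpha}e^{-\beta H}={\rm Tr}\,Y_0Y_1\cdots Y_{J-1},\qquad Y_j=e^{W_j}e^{-\delta H}e^{-W_{j+1}} .
\]
At fixed volume, $Y_j=1-\delta(e^{W_j}He^{-W_j}+\dot W_j)+O(\delta^2)$. Hence
\[
|Y_j|=(Y_j^\dagger Y_j)^{1/2}=\exp\bigl[-\delta\bigl(H_j+\dot W_j+O(\delta)\bigr)\bigr],
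\]
where $H_j$ is the left-hand side of (\ref{K}) at $W=W_j$. The trace of the exponential is monotone on Hermitian matrices, so (\ref{K}) and (\ref{gd}) give
\[
{\rm Tr}\,|Y_j|^J\le Z\exp\Bigl\{\beta\Bigl[{\textstyle\frac12}(\dot w_j,M_\alpha^{-1}\dot w_j)+K_\alpha(w_j)+O(\delta)\Bigr]\Bigr\}.
\]
We now use H\"older's inequality, $|{\rm Tr}\prod_jY_j|\le\prod_j({\rm Tr}\,|Y_j|^J)^{1/J}$, and let $J\to\infty$. The outcome is
\begin{equation}
\ln{\rm Tr}\,\rho\,e^{g\cdot S^\alpha}\le\int_0^\beta\Bigl[{\textstyle\frac12}(\dot w,M_\alpha^{-1}\dot w)+K_\alpha(w)\Bigr]d\tau .
\label{action}
\end{equation}
The generating function is thus bounded by a classical action, in which we are free to choose the path. We shall use the oscillator profile
\[
q_\Omega(\tau)=\frac{\sinh\Omega(\beta/2-\tau)}{2\sinh(\beta\Omega/2)},
\]
which falls from $1/2$ to $-1/2$. An integration by parts gives
\begin{equation}
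\int_0^\beta(\dot q_\Omega^2+\Omega^2q_\Omega^2)\,d\tau=\frac\Omega2\coth\frac{\beta\Omega}2\le T+\frac\Omega2 .
\label{osc}
\end{equation}

\subsection{The Order Parameter}

Take $\alpha=1$, and let $R^\pm=S^2\pm iS^3$ be the raising and lowering operators for $S^1$. The part of a bond term which fails to commute with $W$ is
\[
-\frac{1+V}4\bigl(R^+_xR^+_y+R^-_xR^-_y\bigr)-\frac{1-V}4\bigl(R^+_xR^-_y+R^-_xR^+_y\bigr).
\]
On the left of (\ref{K}) the two brackets are multiplied by $\cosh(w_x+w_y)$ and $\cosh(w_x-w_y)$. They have unit norm and act on orthogonal subspaces. The change in the bond term therefore has norm at most
\[
{\textstyle\frac12}\bigl[\cosh(|w_x|+|w_y|)-1\bigr]\le{\textstyle\frac14}\bigl[\cosh2w_x+\cosh2w_y-2\bigr].
\]
The same holds for $\alpha=2$, where the term in $h$ adds $\frac h2\sum_x(\cosh w_x-1)$. Each site lies on six bonds, and $\cosh t-1\le0.57\,t^2$ for $|t|\le5/4$. We may therefore take
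\[
K_1(w)=K_2(w)={\textstyle\frac72}\|w\|_2^2\qquad\mbox{when }\|w\|_\infty\le5/8 .
\]

Suppose that $\sum_xg_x=0$ and $\|g\|_\infty\le5/4$. Choose $\hat w(k,\tau)=\hat g(k)\,q_{\Omega_k}(\tau)$, with the phonon-like frequency $\Omega_k=\sqrt{7\epsilon(k)}$. This path solves $\ddot w=7Lw$ with boundary values $\pm g/2$, so $\|w\|_\infty\le5/8$ by the maximum principle. From (\ref{action}) and (\ref{osc}), for $\alpha=1,2$,
\begin{equation}
\ln{\rm Tr}\,\rho\,e^{g\cdot S^\alpha}\le\frac1{2N^3}\sum_{k\ne0}|\hat g(k)|^2\,\frac{\Omega_k}{2\epsilon(k)}\coth\frac{\Omega_k}{2T}.
\label{irb}
\end{equation}
At second order in $g$ this is an infrared bound of the form found in \cite{dls}. The new point is that it holds to all orders.

Now let $g$ be any real summable function on the infinite lattice with $\|g\|_\infty\le1$. For large $R$ and $N$, the periodisation of $g-f_R*g$ satisfies the conditions for (\ref{irb}). Its transform is $\hat g(1-\hat f_R)$, so the summand is continuous at $k=0$. In the state $\omega$ the sum becomes an integral, which only increases if the factor $(1-\hat f_R)^2$ is dropped. As $R\to\infty$, (\ref{erg}) shows that $(f_R*g)\cdot S^1$ tends in mean square to $\psi\sum_xg_x$, and that $(f_R*g)\cdot S^2$ tends to zero. For each $\alpha$ the operators involved commute and are uniformly bounded, so we may pass to the limit in the exponential. Thus (\ref{irb}) holds in $\omega$ without the condition on $\sum_xg_x$, with $S^1$ replaced by $S^1-\psi$.

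It remains to include the measurement. The operator $\int e^{t\cos\vartheta}\Pi_x\,d\vartheta$ is a function of $S^1_x$. On the eigenspace $S^1_x=\pm1/2$ it is the generating function of a variable in $[-1,1]$ with mean $\pm1/2$. By Hoeffding's lemma it is at most $\exp(tS^1_x+t^2/2)$, and similarly for the sine. These operators commute at different sites, so we arrive at
\begin{equation}
\Bigl\langle e^{\sum_xg_x(\cos\vartheta_x-\psi)}\Bigr\rangle\le e^{D[g]/2},\qquad
\Bigl\langle e^{\sum_xg_x\sin\vartheta_x}\Bigr\rangle\le e^{D[g]/2}\qquad(\|g\|_\infty\le1),
\label{gen}
\end{equation}
where
\begin{equation}
D[g]=\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\,|\hat g(k)|^2\chi(k),\qquad
\chi(k)=1+\frac{\Omega_k}{2\epsilon(k)}\coth\frac{\Omega_k}{2T}.
\label{D}
\end{equation}
In particular $D[g]$ bounds the variance of either sum, for every real summable $g$.

We write $D=D[f]$. Since $\max(1,1/t)\le\coth t\le1+1/t$ and $4k^2/\pi^2\le\epsilon(k)\le k^2$, the function $\chi$ lies between two constant multiples of $T/k^2+1/|k|$. Therefore
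\begin{equation}
c\,\frac{1+T\zeta}{\zeta^2}\le D\le C\,\frac{1+T\zeta}{\zeta^2},\qquad
D\ge\frac{\sqrt7\,(1-e^{-\pi^2\zeta^2})}{8\pi^2\zeta^2}\ge\frac1{32\zeta^2}.
\label{Dsize}
\end{equation}
The last bound comes from keeping only the term $\sqrt7/(2|k|)$ on the ball $|k|\le\pi$. The measurement noise, which is the 1 in $\chi$, contributes only $O(\zeta^{-3})$ to $D$. Splitting the integral (\ref{D}) at $|k|=1/\zeta$ also gives
\begin{equation}
D[g]\le CD\bigl(\|g\|_1^2+\zeta^3\|g\|_2^2\bigr).
\label{Dg}
\end{equation}

\section{Calculation Of The Vortex Density}

\subsection{The Upper Bound}

If ${\rm Re}\,\Phi>0$ at all four corners of a plaquette, the plaquette is not pierced. It is therefore enough to bound the probability that ${\rm Re}\,\Phi(0)\le0$. We apply (\ref{gen}) to $g=-\lambda f$ with $\lambda=\psi/D$. This is allowed, since by (\ref{Dsize})
\[
\lambda f(0)\le{\textstyle\frac12}\cdot32\zeta^2\cdot\frac1{4\zeta^3}\le1 .
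\]
Markov's inequality gives $P({\rm Re}\,\Phi(0)\le0)\le\exp(-\lambda\psi+\lambda^2D/2)$, and we obtain the following.

\medskip\noindent{\bf Result 1.} {\it For $0\le V\le1$, at every temperature at which $\psi>0$, and for all $\zeta\ge4$,}
\begin{equation}
n\le\frac4{\ell^2}\exp\Bigl(-\frac{\psi^2}{2D}\Bigr).
\label{upper}
\end{equation}

This has the same structure as (\ref{mf}). The differences are that $\psi$ is the exact order parameter and that $D$ is the variance of a {\it massless} mode. At fixed $T$ and large $\zeta$ one has $D\simeq T/(4\pi^{3/2}\zeta)$. In ordinary units, with condensate density $n_0$ and boson mass $m$, the exponent is then
\[
\frac{\psi^2}{2D}\simeq2\pi^{3/2}\,\frac{\hbar^2n_0\,\zeta}{m\,k_BT}.
\]

\subsection{A Twist Which Produces A Vortex}

To bound $n$ from below we first construct a twisted state in which a vortex is likely. We then compare it with the equilibrium state. We assume from now on that
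\begin{equation}
\psi^2/D\ge C_0
\label{cond}
\end{equation}
for a sufficiently large absolute constant $C_0$. By (\ref{Dsize}), this holds when $\zeta\ge C\max(T/\psi^2,1/\psi)$, and it forces $\zeta$ to be large.

Let $u(y)=(y_1+iy_2)/|y_1+iy_2|$ be the phase factor of a straight vortex, and let $\gamma$ be the standard Gaussian density in three dimensions. Fix $A\ge2$ so large that $|\gamma*u-u|\le1/16$ at distances of at least $A$ from the axis. Let $F$ be the square frame $y_3=0$, $A\le\max(|y_1|,|y_2|)\le A+1$.

Now cut off the principal value of $\arg u$ outside a large ball and mollify it. This gives a smooth, real, {\it single-valued} function $\Theta$ of compact support, with $|\Theta|\le\pi$. Since $e^{i\Theta}$ can be made as close to $u$ as we wish in local mean, we may fix $\Theta$ so that $|\gamma*e^{i\Theta}-u|\le1/8$ on $F$. On the lattice we put
\[
t_x=\Theta(x/\zeta),\qquad\theta=(1-L/12)\,t .
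\]
The second step is a local average, which places $\theta$ in the range of $12-L$. We have $|\theta|\le\pi$, $|\nabla\theta|\le C/\zeta$ and $\theta-t=O(\zeta^{-2})$, and $\theta$ is supported on at most $C\zeta^3$ sites. By the central limit theorem for $f$, and since $\zeta$ is large,
\begin{equation}
|(f*e^{i\theta})(x)-u(x)|\le1/6\qquad\mbox{for }x/\zeta\in F .
\label{mean}
\end{equation}

Let $\Gamma$ be the set of lattice sites on the boundary of a square in the plane $x_3=0$, centred on the origin, whose half-side is a multiple of $\ell$ between $A\zeta$ and $(A+1)\zeta$. Define the events
\[
E_r=\{\,|\Phi(x)-\psi u(x)|\le r\psi\ \mbox{ for all }x\in\Gamma\,\}.
\]
On $E_{1/2}$ the phases of $\Phi$ and $u$ differ by at most $\pi/6$. Between successive sampling points on $\Gamma$, the phase of $u$ changes by at most $1/2$. As $\pi/3+1/2<\pi$, the geodesic rule gives a total change of $2\pi$ round $\Gamma$, and so some plaquette inside is pierced. Hence
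\begin{equation}
P(E_{1/2})\le4(A+1)^2\zeta^2\,n .
\label{count}
\end{equation}

The twisted field $\Phi^\theta=f*(e^{i\theta}\phi)$ has the fluctuating part
\[
X(x)=\sum_yf(x-y)\,e^{i\theta_y}(\phi_y-\psi).
\]
Apply (\ref{gen}) and (\ref{Dg}) to its real and imaginary parts. This gives $\langle|X|^2\rangle\le CD$ and $\langle|\nabla X|^2\rangle\le CD/\zeta^2$. Along $\Gamma$ we have
\[
\max_\Gamma|X|^2\le\frac2{|\Gamma|}\sum_\Gamma|X|^2+2|\Gamma|\sum_\Gamma|\nabla X|^2,
\]
and $|\Gamma|\le C\zeta$, so $\langle\max_\Gamma|X|^2\rangle\le CD$. By (\ref{cond}), $\max_\Gamma|X|<\psi/6$ with probability at least $3/4$. Together with (\ref{mean}), this shows that $|\Phi^\theta-\psi u|<\psi/3$ on $\Gamma$ with at least the same probability.

We now return to the finite-volume states $\rho$ which converge to $\omega$, and write $P_\rho$ for their probabilities. The last event is open, so far enough along the sequence
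\begin{equation}
P_\rho(\Phi^\theta\in E_{1/3})\ge1/2 .
\label{half}
\end{equation}
The event $E_{1/2}$ is closed, so any lower bound on $P_\rho(E_{1/2})$ which holds along the sequence is inherited by $P(E_{1/2})$. Finally, the twist is generated by $Q=\theta\cdot S^3$. For real $s$, the law of $\vartheta$ in the state $e^{-isQ}\rho\,e^{isQ}$ is the law of $\vartheta+s\theta$ in the state $\rho$.

\subsection{The Thermal Regime}

Here we use the relative entropy of the twisted state, as in proofs of the Mermin--Wagner theorem \cite{fp}. The twisted state has the same entropy as $\rho$, so its relative entropy $I$ is $\beta$ times the increase in energy. By reflection symmetry ${\rm Tr}\,\rho\,a_x^\dagger a_y$ is real, and it is at most $1/2$. Therefore
\[
I\le\frac\beta2\sum_{\langle xy\rangle}\bigl[1-\cos(\theta_x-\theta_y)\bigr]+C\beta h\zeta^3\le C\beta\zeta+o(1),
\]
where $o(1)$ vanishes along the sequence.

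Relative entropy cannot increase under a measurement. We apply this to the two-outcome measurement of $E_{1/3}$ and use (\ref{half}), to find
\[
I\ge-{\textstyle\frac12}\ln P_\rho(E_{1/3})-\ln2 .
\]
Since $E_{1/3}\subset E_{1/2}$, it follows that
\begin{equation}
P(E_{1/2})\ge{\textstyle\frac14}\,e^{-C\zeta/T}.
\label{th}
\end{equation}

\subsection{The Quantum Regime}

The bound (\ref{th}) becomes empty as $T\to0$. To go further we continue the twist to complex values of $s$. This requires control of the density fluctuations, and it is here that we need $V>0$.

For $\alpha=3$, the hopping and source terms in (\ref{K}) are multiplied by $\cosh(w_x-w_y)$ and $\cosh w_x$, so we may take
\[
K_3(w)=\frac12\sum_{\langle xy\rangle}\bigl[\cosh(w_x-w_y)-1\bigr]+\frac h2\sum_x(\cosh w_x-1).
\]
Let $g=2v\theta$ with $v$ real and $|v|\le1$. Then $g=(12-L)vt/6$, so that
\[
{\textstyle\frac12}(g,M_3^{-1}g)\le\frac{\|t\|_2^2}{6V}\le\frac{C\zeta^3}V .
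\]
Choose the path $w=q_{1/\zeta}(\tau)\,g$, along which $K_3(w)\le C\zeta q_{1/\zeta}^2+Ch\zeta^3$. Equations (\ref{action}) and (\ref{osc}) give
\begin{equation}
\ln{\rm Tr}\,\rho\,e^{2vQ}\le B,\qquad B=\frac CV(\zeta^2+T\zeta^3)+o(1).
\label{dens}
\end{equation}

Let $\Pi(E)$ be the integral of $\prod_x\Pi_x$ over the event $E$, so that $0\le\Pi(E)\le1$. Using the Hilbert--Schmidt norm, define
\[
G(s)=\ln\bigl\|\Pi(E_{1/3})^{1/2}\,e^{-isQ}\rho^{1/2}\bigr\|^2 .
\]
This is the logarithm of the norm of an entire matrix function, and so it is subharmonic in $s$. For real $s$ it equals $\ln P_\rho(\Phi^{s\theta}\in E_{1/3})$. We know three things about it.

First, $G\le B$ throughout the strip $|{\rm Im}\,s|\le1$, by (\ref{dens}). Secondly, $G(1)\ge-\ln2$, by (\ref{half}). Thirdly, for real $s$ with $|s|\le\psi/(6\pi)$ we have $|\Phi^{s\theta}-\Phi|\le\psi/6$ everywhere. On this segment, therefore, $G\le\ln P_\rho(E_{1/2})$.

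Remove the segment from the strip, and let $\kappa>0$ be its harmonic measure as seen from $s=1$. This number depends only on $\psi$, and increases with it. The two-constants theorem \cite{ransford} bounds a subharmonic function which is bounded above by the harmonic average of its boundary bounds. Thus
\[
-\ln2\le G(1)\le\kappa\ln P_\rho(E_{1/2})+(1-\kappa)B ,
\]
and so $\ln P_\rho(E_{1/2})\ge-(B+\ln2)/\kappa$. We combine this and (\ref{th}) with (\ref{count}).

\medskip\noindent{\bf Result 2.} {\it Suppose that $\psi^2/D\ge C_0$ and $1\le\ell\le\zeta$. For $0\le V\le1$,}
\begin{equation}
n\ge c\,\zeta^{-2}e^{-C\zeta/T}.
\label{low1}
\end{equation}
{\it If $V>0$, there is also a constant $C'$, depending only on $V$ and on a lower bound for $\psi$, such that}
\begin{equation}
n\ge\zeta^{-2}e^{-C'(\zeta^2+T\zeta^3)} .
\label{low2}
\end{equation}

The inequalities (\ref{main}) now follow for $\ell=\zeta$. The left-hand one comes from (\ref{upper}) and (\ref{Dsize}). The right-hand one comes from (\ref{low1}) when $T\zeta\ge1$ and from (\ref{low2}) otherwise. The constant prefactors are absorbed by means of (\ref{cond}).

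These bounds should be compared with (\ref{mf}). The amplitude mode is massive, so $D_1\propto\zeta^{-3}$ for $\zeta\gg\xi$ and the mean field exponent grows as $\zeta^3$. In the present model this is excluded by (\ref{low1}), even for $\ell=1$. An exponent linear in $\zeta$ was obtained in \cite{gk} as an approximation, by neglecting that mass, and was used at $\zeta=\xi$. We see that it is the true behaviour at {\it all} large $\zeta$. The reason is that a slow rotation of the phase can cancel the smoothed field without any change in the local amplitude.

\section{The Size Distribution Of The Loops}

A superflow expands only those loops which are large enough \cite{lf}, so the amplification proposed in \cite{gk} depends on the tail of the size distribution. A steep decay was assumed there. We can now derive one, by adapting the binary tree argument used for Gaussian fields and random interlacements \cite{tree}.

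Take $\ell=\zeta$ to be an integer, and label the sampling points by $\zeta z$, with distances between the $z$ measured in the maximum norm. Join two pierced plaquettes if they are faces of a common cube, and call the resulting clusters {\it tangles}. Each vortex line lies in one tangle. Call $z$ {\it reversed} if ${\rm Re}\,\Phi(\zeta z)\le0$. Every pierced plaquette has a reversed corner. A tangle reaching a distance $R\zeta$ from one of its plaquettes therefore contains a path of reversed points, with steps of length one, which starts at that plaquette and has diameter at least $R$.

We first bound the probability that all points of a finite set $\Lambda$ are reversed. Since $\sqrt\epsilon\,e^{-\zeta^2\epsilon/2}\le1/\zeta$,
\[
\hat f^2\chi\le C\,(T+1/\zeta)\,e^{-\zeta^2\epsilon/2}/\epsilon .
\]
The last factor is the transform of the kernel of $\int_{\zeta^2/2}^\infty e^{-sL}ds$. At separation $x$ this kernel is at most $C/\zeta$, and it is also at most the lattice Green function, which is bounded by $C/|x|$. For $g_\Lambda=\sum_{z\in\Lambda}f(\cdot-\zeta z)$ we thus have
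\[
D[g_\Lambda]\le CD\sum_{z,z'\in\Lambda}\frac1{1+|z-z'|}.
\]
Also $\|g_\Lambda\|_\infty\le C/\zeta^3$, because the factors of $f$ are unimodal.

Call $\Lambda$ {\it sparse} if $\sum_{z'\ne z}|z-z'|^{-1}\le2$ for each $z\in\Lambda$. For such a set $D[g_\Lambda]\le CD|\Lambda|$. We apply (\ref{gen}) to $-\lambda g_\Lambda$, with $\lambda$ a small absolute multiple of $\psi/D$, which is allowed by (\ref{Dsize}). This gives
\begin{equation}
P(\mbox{all points of }\Lambda\mbox{ are reversed})\le e^{-c|\Lambda|\psi^2/D}.
\label{sparse}
\end{equation}

Next we show that every long path contains a large sparse set drawn from a small family. Define
\[
r_0=0,\qquad r_{j+1}=2r_j+s_j,\qquad s_j=2^j(j+1)^2,
\]
so that $2^j-1\le r_j\le2^{j-1}j^3$. A path of diameter $r_{j+1}$ spans an interval of that length in some coordinate. It crosses the slabs of width $r_j$ at the two ends of the interval. The diameter of a path grows by at most one at each step, so it contains two sub-paths of diameter exactly $r_j$, one in each slab. These are at least $s_j$ apart.

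Repeating this, we extract $2^p$ points from any path of diameter $r_p$. For each $j<p$, each point is split at level $j$ from $2^j$ of the others, all at distance at least $s_j$. The set is sparse, because $\sum_j2^j/s_j=\pi^2/6<2$.

Let $\nu_j$ be the number of sets which can arise at level $j$, up to translation. Then $\nu_0=1$ and $\nu_{j+1}\le\nu_j^2(2r_{j+1}+1)^3$, whence
\[
2^{-p}\ln\nu_p\le\sum_{j\ge1}3\cdot2^{-j}\ln(2r_j+1)\le C .
\]
For a path which starts at a given plaquette there are at most $4(2r_p+1)^3$ translations, so the whole family has at most $e^{C2^p}$ members. When $C_0$ is large, (\ref{sparse}) outweighs this number, and the probability of a reversed path of diameter $r_p$ is at most $\exp(-c\,2^p\psi^2/D)$. We take the largest $p$ with $r_p\le R$, for which $2^p\ge cR/\ln^3R$.

\medskip\noindent{\bf Result 3.} {\it Let $0\le V\le1$, $\ell=\zeta$ and $\psi^2/D\ge C_0$. For $R\ge2$, the probability that a given plaquette belongs to a tangle reaching a distance $R\zeta$ from it is at most}
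\begin{equation}
\exp\Bigl(-c\,\frac{\psi^2}D\,\frac R{\ln^3R}\Bigr).
\end{equation}
{\it In particular, with probability one the smoothed field has no infinite vortex line.}

\section{Summary And Conclusions}

We have replaced the mean field estimate of the equilibrium vortex density by bounds which are proved for a strongly interacting Bose superfluid, at every temperature at which it has a condensate. The exponent grows as $\zeta^2$ when quantum fluctuations dominate and as $\zeta/T$ when thermal fluctuations dominate. It never has the volume dependence of the Gaussian theory. The main new ingredients are the equal-time inequality (\ref{action}) and the analytic continuation of the twist, which gives a lower bound that survives as $T\to0$.

For quenches from below the transition, the relevant length is $T/\psi^2$. On scales well above it, equilibrium supplies exponentially few vortices and almost no large loops on which a flow could act. If the accepted critical exponents are assumed, this length diverges only slightly faster than $\xi$, with a difference in exponent of about $0.03$ \cite{gk}. The bounds therefore control nearly all scales above the coherence length, even in the Ginzburg regime. They do not show that the density at $\zeta=\xi$ is small.

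Several questions remain open. We have determined the order of the exponent but not its coefficient, and near the transition our two thermal bounds differ by a factor of order $\psi^2$. The proof of Gaussian domination restricts us to the lattice gas at half filling, so the application to liquid $^4$He itself rests on universality. We have said nothing about the dynamics of the quench. Lastly, the twist behind Result 2 is single-valued and creates no circulation of its own. This suggests that many zeros of a smoothed field are large spin waves, and that counting them overestimates the number of rings able to survive until they are detected.

\end{document}
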